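\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}^\chi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rH}{\overline{H}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\eu}{eu}

\title{A sharp converse to the strong $n$-link criterion\\ and the invariant $\Sigma^\infty$ of Artin groups}
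\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Escart\'in-Ferrer and Mart\'inez-P\'erez showed that, for an Artin group $A_\Gamma$ satisfying the $K(\pi,1)$-conjecture, every character with the strong $n$-link condition lies in $\Sigma^n(A_\Gamma,\Z)$. We prove a converse with no restriction on the labels or on the character: every character in $\Sigma^{2n}(A_\Gamma,\Z)$ satisfies the strong $n$-link condition. The number $2n$ is optimal for every $n$. We also prove a sharp homotopical version. As applications, we determine $\Sigma^n(A_\Gamma,\Z)$ and $\Sigma^n(A_\Gamma)$ for all $n\geq\dim A_\Gamma$, and hence which subgroups containing the derived subgroup are of type $FP_\infty$ or $F_\infty$.
\end{abstract}

\noindent\emph{2020 Mathematics subject classification.} Primary 20J06, 20F36; Secondary 57M07.\\
\emph{Keywords.} Artin groups, $\Sigma$-invariants, finiteness properties, Novikov homology.

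\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq2$. Its \textbf{Artin group} is
$$A_\Gamma=\langle S\mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for each edge }\{s,t\}\rangle,$$
and adding the relations $s^2=1$ gives the \textbf{Coxeter group} $W_\Gamma$. A subset $X\subseteq S$ generates subgroups $A_X$ and $W_X$, which are the Artin and Coxeter groups of the induced subgraph (cf.\ \cite{vdL}). It is \textbf{spherical} if $W_X$ is finite. We write $\dim A_\Gamma$ for the largest size of a spherical subset.

The $K(\pi,1)$-conjecture asserts that the Salvetti complex, which has one cell for each spherical subset, is a classifying space for $A_\Gamma$. It holds, for instance, in FC-type and in dimension at most $2$ \cite{CD}. A proof for all Artin groups has been announced in \cite{OAI}. We keep the conjecture as a hypothesis; granted that proof, our theorems apply to every Artin group.

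The invariants $\Sigma^n(G)$ and $\Sigma^n(G,R)$ of a group $G$ are sets of classes of non-zero characters $\chi:G\to\R$, and they govern the finiteness properties of the subgroups above $G'$. Throughout, $R$ is $\Z$ or a field. For right-angled Artin groups they were computed by Meier, Meinert and VanWyk \cite{MMV1}, following Bestvina and Brady \cite{BB}. In general a character of $A_\Gamma$ determines the family
$$\B=\{\Delta\subseteq S\text{ spherical}\mid\chi(Z(A_\Delta))=0\}$$
and, for each $\Delta\in\B$, a finite simplicial complex $L^\chi_\Delta$ (see Section \ref{sec:link}). The character satisfies the \textbf{strong $n$-link condition} over $R$ if
\begin{equation}\label{eq:link}
\rH_{q-1}(L^\chi_\Delta;R)=0\quad\text{for all }\Delta\in\B\text{ and }q\geq0\text{ with }\abs{\Delta}+q\leq n .
\end{equation}
Here $\rH$ is reduced homology, so $\rH_{-1}(L;R)=0$ means that $L$ is non-empty. The \textbf{strong homotopical $n$-link condition} asks that $L^\chi_\Delta$ be $(n-1-\abs{\Delta})$-connected whenever $\abs{\Delta}\leq n$. Extending \cite{MMV2} and \cite{BCM}, Escart\'in-Ferrer and Mart\'inez-P\'erez proved:

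\begin{theorem}[\cite{EM}]\label{thm:EM}
Let $A_\Gamma$ satisfy the $K(\pi,1)$-conjecture and let $\chi\neq0$ be a character. The strong $n$-link condition over $\Z$ implies $[\chi]\in\Sigma^n(A_\Gamma,\Z)$, and the strong homotopical $n$-link condition implies $[\chi]\in\Sigma^n(A_\Gamma)$.
\end{theorem}

They left the converse open. Their partial converses assume either that $\B=\{\emptyset\}$, or, among other things, that a single prime divides $m_{st}/2$ for all even labels $m_{st}>2$. Escart\'in-Ferrer \cite{Esc} later treated $\Sigma^1$ for balanced Artin groups and $\Sigma^2$ for $2$-dimensional and coherent ones. Ardaiz, Escart\'in-Ferrer and Mart\'inez-P\'erez \cite{AEM} showed that $\Sigma^n(A_\Gamma,\Z)$ is empty or dense.

Our main result is a converse for all labels and all characters. The necessary condition is \eqref{eq:link} with $\abs{\Delta}+q$ replaced by $\abs{\Delta}+2q$.

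\begin{theorem}\label{thm:main}
Let $A_\Gamma$ satisfy the $K(\pi,1)$-conjecture and let $\chi\neq0$ be a character.
\begin{enumerate}
\item If $[\chi]\in\Sigma^m(A_\Gamma,R)$, then $\rH_{q-1}(L^\chi_\Delta;R)=0$ for all $\Delta\in\B$ and $q\geq0$ with $\abs{\Delta}+2q\leq m$. In particular, if $[\chi]\in\Sigma^{2n}(A_\Gamma,R)$, then $\chi$ satisfies the strong $n$-link condition over $R$.
\item If $[\chi]\in\Sigma^4(A_\Gamma)$, then $L^\chi_\emptyset$ is simply connected.
\end{enumerate}
\end{theorem}

None of these bounds can be improved.

\begin{theorem}\label{thm:sharp}
For all integers $p,q\geq0$ with $p+q\geq1$ there are an even Artin group $A_\Gamma$ of dimension $p+2q$ satisfying the $K(\pi,1)$-conjecture, a character $\chi$ and a set $\Delta\in\B$ such that
$$\abs{\Delta}=p,\qquad L^\chi_\Delta\simeq\mathbb{S}^{q-1},\qquad[\chi]\in\Sigma^{p+2q-1}(A_\Gamma).$$
\end{theorem}

Taking $p=0$ and $q=n$ gives a character in $\Sigma^{2n-1}(A_\Gamma)$ that fails the strong $n$-link condition. So the literal converse of Theorem \ref{thm:EM} is false for every $n\geq 1$. From the dimension of the group onwards, however, we obtain a complete description.

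\begin{theorem}\label{thm:infty}
Let $A_\Gamma$ satisfy the $K(\pi,1)$-conjecture, let $\chi\neq0$ be a character and let $\dim A_\Gamma\leq n\leq\infty$. Then:
\begin{enumerate}
\item $[\chi]\in\Sigma^n(A_\Gamma,R)$ if and only if $L^\chi_\Delta$ is $R$-acyclic for every $\Delta\in\B$.
\item $[\chi]\in\Sigma^n(A_\Gamma)$ if and only if $L^\chi_\emptyset$ is contractible and $L^\chi_\Delta$ is $\Z$-acyclic for every $\Delta\in\B$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:kernels}
Let $A_\Gamma$ satisfy the $K(\pi,1)$-conjecture and let $A_\Gamma'\leq N\leq A_\Gamma$.
\begin{enumerate}
\item $N$ is of type $FP_\infty$ if and only if $L^\chi_\Delta$ is $\Z$-acyclic for every $\chi\neq0$ vanishing on $N$ and every $\Delta\in\B$. It is of type $F_\infty$ if and only if, in addition, $L^\chi_\emptyset$ is contractible for all these $\chi$.
\item The complements of $\Sigma^\infty(A_\Gamma,R)$ and of $\Sigma^\infty(A_\Gamma)$ are finite unions of rationally defined great subspheres.
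\end{enumerate}
\end{corollary}

Below the dimension we do not determine the invariants exactly. The complexes $L^\chi_\Delta$ do not contain enough information to do so (Remark \ref{rem:labels}).

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:link} describes the complexes $L^\chi_\Delta$. In Section \ref{sec:homological} we prove the first part of Theorem \ref{thm:main}, working over the non-commutative Novikov ring of $A_\Gamma$. The second part is proved in Section \ref{sec:homotopical}, where an action by spherical twists takes the place of CAT(0) geometry. The remaining statements are deduced in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\Sigma$-invariants}

The \textbf{character sphere} $S(G)$ consists of the non-zero characters of $G$ up to positive scalars. A class $[\chi]$ lies in $\Sigma^n(G,R)$ if $R$ is of type $FP_n$ over the monoid ring of $\{g\mid\chi(g)\geq0\}$ with coefficients in $R$. For the homotopical invariants $\Sigma^n(G)$ we refer to \cite{Renz}. In both cases $\Sigma^0=S(G)$ and $\Sigma^\infty=\bigcap_n\Sigma^n$.

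We use the following facts, in which the groups are assumed to be of type $F_n$ whenever $\Sigma^n$ occurs.
\begin{itemize}
\item[(S1)] The sets $\Sigma^n(G)\subseteq\Sigma^n(G,\Z)\subseteq\Sigma^n(G,R)$ are open for $n<\infty$. Moreover $\Sigma^1(G)=\Sigma^1(G,\Z)$, and $\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\Z)$ for $n\geq2$ (cf.\ \cite{BR,Renz}).
\item[(S2)] A subgroup $N\geq G'$ is of type $FP_n$, respectively $F_n$, if and only if every $[\chi]$ with $\chi(N)=0$ lies in $\Sigma^n(G,\Z)$, respectively $\Sigma^n(G)$ (cf.\ \cite{BR,Renz}).
\item[(S3)] Let $\mathcal{X}$ be the Cayley $2$-complex of a finite presentation and $\mathcal{X}^{\geq r}$ its full subcomplex on $\{g\mid\chi(g)\geq r\}$. If $[\chi]\in\Sigma^1(G)$, every $\mathcal{X}^{\geq r}$ is connected. If $[\chi]\in\Sigma^2(G)$, there is $r\geq1$ such that all loops in $\mathcal{X}^{\geq r}$ are null-homotopic in $\mathcal{X}^{\geq1}$ (cf.\ \cite{Renz}).
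\item[(S4)] If $\chi(Z(G))\neq0$, then $[\chi]\in\Sigma^n(G)$ (\cite{MMV2} Lemma 2.1).
\item[(S5)] If $\rho:G\to H$ is a split epimorphism and $[\chi\rho]\in\Sigma^n(G)$, then $[\chi]\in\Sigma^n(H)$ (cf.\ \cite{MMV1} and \cite{EM} Section 2.1).
\item[(S6)] If $[\chi_1]\in\Sigma^k(G_1)$ and $[\chi_2]\in\Sigma^l(G_2)$, then $[(\chi_1,\chi_2)]\in\Sigma^{k+l+1}(G_1\times G_2)$ (Meinert's inequality, cf.\ \cite{Geh} Section 9).
\end{itemize}

The \textbf{Novikov ring} $\widehat{RG}_\chi$ consists of the formal sums $\sum c_gg$ that have, for each $r\in\R$, only finitely many non-zero terms with $\chi(g)\leq r$. An element whose only term of least $\chi$-value is $\pm g$ is a unit, by a geometric series. The next criterion goes back to Sikorav.

\begin{theorem}[\cite{Bieri} Appendix, \cite{Fisher} Theorem 5.3]\label{thm:Sikorav}
If $G$ is of type $FP_n$, then $[\chi]\in\Sigma^n(G,R)$ if and only if $H_i(G;\widehat{RG}_\chi)=0$ for all $i\leq n$.
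\end{theorem}

Sign conventions play no role for Artin groups, since $s\mapsto s^{-1}$ defines an automorphism taking $\chi$ to $-\chi$.

Recall also that a non-negative complex of free modules with no homology in degrees $\leq d$ admits linear maps $h$ with $\partial h+h\partial=1$ in those degrees. Such vanishing therefore survives any change of rings.

\subsection{The Salvetti complex}

For $w\in W_\Gamma$ let $l(w)$ be its length and $a_w\in A_\Gamma$ the lift of a reduced word. If $Y\subseteq X$ are spherical, let $W_X^Y$ be the set of shortest representatives of $W_X/W_Y$ and put
$$T_X^Y=\sum_{w\in W_X^Y}(-1)^{l(w)}a_w .$$
Lengths add in the decomposition $W_X=W_X^YW_Y$, so
\begin{equation}\label{eq:trans}
T_X^X=1,\qquad T_X^YT_Y^{Y'}=T_X^{Y'}\quad\text{for }Y'\subseteq Y\subseteq X .
\end{equation}
Order $S$, write $X_v=X\setminus\{v\}$ and let $\langle X_v\mid X\rangle=\pm1$ be the simplicial incidence number. The chain complex $C_*$ of the universal cover of the Salvetti complex is a complex of free left $\Z A_\Gamma$-modules. It has a generator $\sigma_X$ of degree $\abs{X}$ for each spherical $X$, and (cf.\ \cite{DL})
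$$\partial\sigma_X=\sum_{v\in X}\langle X_v\mid X\rangle\,T_X^{X_v}\sigma_{X_v}.$$
Under the $K(\pi,1)$-conjecture it is a free resolution of $\Z$.

The irreducible finite Coxeter groups whose generators are not all conjugate are those of type $\mathbb{I}_2(2k)$ with $k\geq2$, $\mathbb{B}_n$ with $n\geq3$, and $\F_4$. Each has two classes of generators. Give them weights $x$ and $y$, where in type $\mathbb{B}_n$ the weight $x$ belongs to the class with one element. With $[k]_z=1+z+\dots+z^{k-1}$, the weighted length generating functions are (cf.\ \cite{Mac})
\begin{equation}\label{eq:Poincare}
\begin{aligned}
\mathbb{I}_2(2k):&\quad(1+x)(1+y)[k]_{xy},\\
\mathbb{B}_n:&\quad\textstyle\prod_{i=1}^n[i]_y\,(1+xy^{i-1}),\\
\F_4:&\quad[2]_x[3]_x[2]_y[3]_y(1+x^2y)(1+xy^2)(1+xy)(1+x^2y^2)(1+x^3y^3).
\end{aligned}
\end{equation}

\section{Strong $n$-link condition}\label{sec:link}

Fix a character $\chi\neq0$. Write $S=S_0\sqcup S_1$, where $S_0$ is the set of \textbf{dead} vertices, those with $\chi(v)=0$. The ends of an edge with odd label have the same value, so all edges between $S_0$ and $S_1$ have even labels.

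The centre of an irreducible spherical Artin group is generated by a power of the product of its generators \cite{BS}. Hence a spherical set $\Delta$ lies in $\B$ exactly when $\sum_{v\in E}\chi(v)=0$ for each irreducible component $E$ of $\Delta$. An irreducible member of $\B$ that is not contained in $S_0$ will be called a \textbf{block}.

For $X$ spherical, let $\nu(X)$ be the number of $w\in W_X$ at which $\chi(a_w)$ is minimal.

\begin{lemma}\label{lem:beta}
\begin{itemize}
\item[i)] A block is contained in $S_1$ and has type $\mathbb{I}_2(2k)$, $\mathbb{B}_n$ or $\F_4$. Its only proper subsets in $\B$ are $\emptyset$ and, in type $\F_4$, the edge with label $4$.
\item[ii)] Every spherical $X$ has a largest subset $\beta(X)$ belonging to $\B$. It satisfies
$$\beta(X)=(X\cap S_0)\cup\beta(X\cap S_1)\qquad\text{and}\qquad\nu(X)=\nu(\beta(X)).$$
\end{itemize}
\end{lemma}

\begin{proof}
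Everything decomposes over irreducible components, so let $X$ be irreducible.

Suppose that $\chi$ does not take values of both signs on $X$. Then the subsets of $X$ in $\B$ are the subsets of $X\cap S_0$, and $\nu(X)=\abs{W_{X\cap S_0}}=\nu(X\cap S_0)$. The count is clear when $\chi\geq0$ on $X$. When $\chi\leq0$, use $\chi(a_{w_0w})=\chi(a_{w_0})-\chi(a_w)$, where $w_0$ is the longest element.

Otherwise $X$ has one of the types in \eqref{eq:Poincare} and has no dead vertices. A non-empty subset of $X$ in $\B$ must be irreducible and contain the edge with even label $>2$. Substitute $x=t^{\chi(u)}$ and $y=t^{\chi(v)}$ in \eqref{eq:Poincare}, where $u,v$ represent the two classes. Then $\nu(X)$ is the coefficient of the lowest power of $t$, which is the product of the lowest coefficients of the factors. The possibilities are as follows.
\begin{itemize}
\item In types $\mathbb{I}_2(2k)$ and $\F_4$, if $xy=1$, then $X\in\B$. The only other non-empty subset in $\B$ is the edge of $\F_4$ with label $4$.
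\item In type $\mathbb{B}_n$, if $xy^{j-1}=1$ with $2\leq j\leq n$, then the only non-empty subset in $\B$ is the one of type $\mathbb{B}_j$. Both it and $X$ have $\nu=2$.
\item In type $\F_4$, if $x^2y=1$ or $xy^2=1$, then the only non-empty subset in $\B$ is one of the two of type $\mathbb{B}_3$. Both it and $X$ have $\nu=2$.
\item In all other cases no non-empty subset lies in $\B$, and $\nu(X)=1$.
\end{itemize}
Both statements follow.
\end{proof}

The set $\beta(X)$ is written $\B(X)$ in \cite{EM}. Clearly $Y\subseteq X$ implies $\beta(Y)\subseteq\beta(X)$.

\begin{definition}
For $\Delta\in\B$, the simplices of $L^\chi_\Delta$ are the sets $Y\subseteq S\setminus\Delta$ such that $\Delta\cup Y$ is spherical and $\beta(\Delta\cup Y)=\Delta$.
\end{definition}

By Lemma \ref{lem:beta}, a spherical set $\Delta\cup Y$ fails the last condition exactly when $Y$ contains a dead vertex, a block, or a pair of vertices that completes an edge of $\Delta$ to a block of type $\F_4$. So this is the complex of \cite{EM} Section 4, where it is defined by deleting these cells.

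\section{The homological invariants}\label{sec:homological}

In this section $A_\Gamma$ satisfies the $K(\pi,1)$-conjecture. Let $\Lambda$ be the Novikov ring of $A_\Gamma$ over $R$ and put $D=\Lambda\otimes_{\Z A_\Gamma}C_*$. By Theorem \ref{thm:Sikorav}, $[\chi]\in\Sigma^n(A_\Gamma,R)$ if and only if $D$ has no homology in degrees $\leq n$.

\subsection{Normalization over the Novikov ring}

In \cite{EM} the chain complex of an infinite cyclic cover is normalized over a field of rational functions. The same can be done over $\Lambda$.

\begin{lemma}\label{lem:normal}
The complex $D$ has a basis $(\tau_X)$, indexed by the spherical sets, such that
\begin{equation}\label{eq:normal}
\partial\tau_X=\sum_{v\in X}\langle X_v\mid X\rangle\,T_{\beta(X)}^{\beta(X_v)}\,\tau_{X_v}.
\end{equation}
\end{lemma}

\begin{proof}
Since $W_X=W_X^{\beta(X)}W_{\beta(X)}$, the minimum of $\chi(a_w)$ on $W_X^{\beta(X)}$ is attained $\nu(X)/\nu(\beta(X))=1$ times. So $T_X^{\beta(X)}$ is a unit of $\Lambda$, and we put $\tau_X=(T_X^{\beta(X)})^{-1}\sigma_X$. By \eqref{eq:trans} we have $T_X^{X_v}T_{X_v}^{\beta(X_v)}=T_X^{\beta(X)}T_{\beta(X)}^{\beta(X_v)}$, which gives the formula.
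\end{proof}

The sets $X$ with $\beta(X)=\Delta$ are the sets $\Delta\cup Y$ with $Y$ a possibly empty simplex of $L^\chi_\Delta$. Up to the signs of the basis elements, the terms of \eqref{eq:normal} that preserve $\beta$ form the augmented chain complex of $L^\chi_\Delta$, shifted by $\abs{\Delta}+1$. Filtering $D$ by $\abs{\beta(X)}$, we recover the homological half of Theorem \ref{thm:EM} for every $R$:

\begin{corollary}\label{cor:suff}
The strong $n$-link condition over $R$ implies $[\chi]\in\Sigma^n(A_\Gamma,R)$.
\end{corollary}

For the converse we show that homology of $L^\chi_\Delta$ can disappear from $D$ only if a larger member of $\B$ contributes in the next degree.

\begin{proposition}\label{prop:step}
Let $\F$ be a field, $[\chi]\in\Sigma^d(A_\Gamma,\F)$ and $\Delta\in\B$. If $\rH_{d-\abs{\Delta}-1}(L^\chi_\Delta;\F)\neq0$, then there is $\Delta'\in\B$ with
$$\Delta'\supsetneq\Delta,\qquad\Delta'\cap S_0=\Delta\cap S_0,\qquad\rH_{d-\abs{\Delta'}}(L^\chi_{\Delta'};\F)\neq0 .$$
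\end{proposition}

\subsection{Separating the dead vertices}

Take $R=\F$ and let $\Lambda_1$ be the Novikov ring of $A_{S_1}$. For a spherical set $J\subseteq S_0$, let $D^J$ be the complex of free $\Lambda_1$-modules with basis
$$\{\tau_Y\mid Y\subseteq S_1,\ J\cup Y\text{ spherical}\}$$
and differential \eqref{eq:normal}. Note that $D^J\subseteq D^I$ when $I\subseteq J$.

\begin{lemma}\label{lem:dead}
If $[\chi]\in\Sigma^d(A_\Gamma,\F)$, then $H_i(D^J)=0$ for every spherical $J\subseteq S_0$ and every $i\leq d-\abs{J}$.
\end{lemma}

\begin{proof}
As the edges between $S_0$ and $S_1$ are even, there is an epimorphism $A_\Gamma\to W_{S_0}\times A_{S_1}$, and $\chi$ factors through it. Let $\Lambda'$ be the Novikov ring of this quotient. Then $D'=\Lambda'\otimes_\Lambda D$ has no homology in degrees $\leq d$.

Order $S$ so that $S_0$ comes first. By Lemma \ref{lem:beta}, the span of the $\tau_X$ over the subring $\F W_{S_0}\otimes_\F\Lambda_1$ is a subcomplex $\bigoplus_J\F W_{S_0}\sigma_J\otimes D^J$ of $D'$, with differential
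$$\partial(w\sigma_J\otimes z)=\sum_{v\in J}\langle J_v\mid J\rangle\,wT_J^{J_v}\sigma_{J_v}\otimes z+(-1)^{\abs{J}}w\sigma_J\otimes\partial z .$$
Suppose that the lemma fails. Let $k\leq d$ be minimal such that some $D^J$ has a cycle $z$ of degree $k-\abs{J}$ that is not a boundary. Consider the subcomplex formed by the summands with $I\subsetneq J$. Filtering it by $\abs{I}$ and using the minimality of $k$, we see that it has no homology in degree $k-1$. So it contains a chain $c$ such that $\sigma_J\otimes z-c$ is a cycle. This cycle bounds in $D'$.

To detect it we use a function modelled on the products of symmetrizers and alternators in \cite{Davis} Chapter 15. Define $\theta:W_{S_0}\to\Z$ by
$$\theta(uu')=(-1)^{l(u')}\quad\text{for }u\in W_{S_0\setminus J},\ u'\in W_J,$$
and $\theta=0$ elsewhere, and extend it linearly. It is well defined because $W_{S_0\setminus J}\cap W_J=1$.

We claim that $\theta(wT_K^J)=0$ for all $w\in W_{S_0}$ and all spherical $K=J\sqcup\{v\}\subseteq S_0$. By \eqref{eq:trans},
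$$\abs{W_J}\,\theta(wT_K^J)=\theta(wT_K^\emptyset)=\sum_{u\in W_K}(-1)^{l(u)}\theta(wu)\quad\text{in }\Z .$$
The sum is zero if $wW_K$ misses the support of $\theta$. Otherwise we may assume, at the cost of a sign, that $w\in W_{S_0\setminus J}$. Then $\theta(wu)=\theta(wvu)$ for all $u$, and the terms cancel in pairs. This proves the claim.

Let $\Theta:D'\to D^J$ take the $\sigma_J$-component and apply $\theta$ to the $W_{S_0}$-coordinate of every group element. This is defined on infinite Novikov sums too. By the claim, $\Theta\partial=(-1)^{\abs{J}}\partial\Theta$. Hence $z=\Theta(\sigma_J\otimes z-c)$ is a boundary, a contradiction.
\end{proof}

\subsection{Proof of the homological converse}

\begin{lemma}\label{lem:ideal}
Let $\Delta\in\B$ with $\Delta\subseteq S_1$. The elements $T_\Delta^\Omega$, for $\Omega\in\B$ and $\Omega\subsetneq\Delta$, generate a proper right ideal of $\Lambda_1$.
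\end{lemma}

\begin{proof}
This is trivial for $\Delta=\emptyset$. Otherwise suppose that $1=\sum_\Omega T_\Delta^\Omega\xi_\Omega$. Discarding the terms of $\xi_\Omega$ outside the subgroup $A_\Delta$ preserves the equation, so we may assume that each $\xi_\Omega$ lies in the Novikov ring of $A_\Delta$.

A homomorphism $\rho:A_\Delta\to\overline{\F}^{\,*}$ gives a ring homomorphism $\phi:g\mapsto\rho(g)t^{\chi(g)}$ from that ring to the commutative ring of Novikov series in $t$ over the algebraic closure $\overline{\F}$. It is enough to choose $\rho$ so that $\phi(T_\Delta^\Omega)=0$ for all the sets $\Omega$.

The group $A_\Delta$ is the direct product of the groups $A_E$ over the blocks $E$ that are its components, and $T_\Delta^\Omega=\prod_ET_E^{E\cap\Omega}$ with $E\cap\Omega\in\B$. So we may assume that $\Delta$ is a block. Let $u,v$ represent its two classes of generators and put $x=-\phi(u)$, $y=-\phi(v)$. Then $\phi(T_\Delta^\Omega)$ is the value at $(x,y)$ of the quotient of the polynomial \eqref{eq:Poincare} of $\Delta$ by that of $\Omega$. By Lemma \ref{lem:beta} i), for every $\Omega$ this quotient is a polynomial divisible by
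$$[k]_{xy}\ \text{ in type }\mathbb{I}_2(2k),\qquad1+xy^{n-1}\ \text{ in type }\mathbb{B}_n,\qquad1+(xy)^2\ \text{ in type }\F_4 .$$
As $\Delta\in\B$, the monomial $xy$ (or $xy^{n-1}$ in type $\mathbb{B}_n$) does not involve $t$. By choosing $\rho$ we can give it any value in $\overline{\F}^{\,*}$. In particular we can make the displayed factor vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $J=\Delta\cap S_0$, $\Delta_1=\Delta\cap S_1$ and $k=d-\abs{J}$. Attach the set $\ell(\tau_Y)=\beta(Y)$ to each basis element of $D^J$. The differential then has the form
\begin{equation}\label{eq:shape}
\partial e=\sum_fc_{ef}\,T_{\ell(e)}^{\ell(f)}f,\qquad c_{ef}\in\F,
\end{equation}
where $f$ runs over the basis elements with $\ell(f)\subseteq\ell(e)$. For each $\Omega$, the scalars $c_{ef}$ with $\ell(e)=\ell(f)=\Omega$ define a complex over $\F$. Its homology in degree $i$ is $\rH_{i-\abs{\Omega}-1}(L^\chi_{J\cup\Omega};\F)$.

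Suppose that $c_{ef}\neq0$ for a pair with $\ell(e)=\ell(f)$. Divide by the contractible subcomplex spanned by $e$ and $\partial e$. The quotient is free on the remaining basis elements. By \eqref{eq:trans} its differential again has the form \eqref{eq:shape}, with scalars $c_{e'f'}-c_{e'f}c_{ef}^{-1}c_{ef'}$. The complex over $\F$ belonging to $\ell(e)$ undergoes the same cancellation, and those belonging to other sets are unchanged.

Repeating this, we reach a complex with the same homology as $D^J$ in which $c_{ef}\neq0$ implies $\ell(f)\subsetneq\ell(e)$. In degree $i$ it has exactly $\dim\rH_{i-\abs{\Omega}-1}(L^\chi_{J\cup\Omega};\F)$ basis elements with $\ell=\Omega$. In particular it has a basis element $e$ of degree $k$ with $\ell(e)=\Delta_1$.

By Lemma \ref{lem:dead} there are $\Lambda_1$-linear maps $h$ with $e=\partial h(e)+h(\partial e)$. If the proposition failed, no basis element of degree $k+1$ would have $\ell\supsetneq\Delta_1$, so the coefficient of $e$ in $\partial h(e)$ would be zero. Writing $h_{fe}$ for the coefficient of $e$ in $h(f)$, we would get
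$$1=\sum_{\ell(f)\subsetneq\Delta_1}T_{\Delta_1}^{\ell(f)}c_{ef}h_{fe},$$
contrary to Lemma \ref{lem:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
First let $R$ be a field. Suppose that $\rH_{q-1}(L^\chi_\Delta;R)\neq0$ with $\abs{\Delta}+2q\leq m$, and choose such a pair with $q$ minimal. Apply Proposition \ref{prop:step} with $d=\abs{\Delta}+q\leq m$. It gives $\Delta'$ with $\rH_{q'-1}(L^\chi_{\Delta'};R)\neq0$, where $q'=d+1-\abs{\Delta'}$; necessarily $q'\geq0$.

Some component $E$ of $\Delta'$ is a block not contained in $\Delta$, and $E\cap\Delta\in\B$. So $\abs{\Delta'}\geq\abs{\Delta}+2$ by Lemma \ref{lem:beta} i). Therefore $q'<q$ and
$$\abs{\Delta'}+2q'=2d+2-\abs{\Delta'}\leq2d-\abs{\Delta}=\abs{\Delta}+2q\leq m,$$
which contradicts minimality.

Now let $R=\Z$. By (S1) the conclusion holds over every field. Since $L^\chi_\Delta$ is finite, it holds over $\Z$ by the universal coefficient theorem.
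\end{proof}

\section{The homotopical invariants}\label{sec:homotopical}

For $X\subseteq S$, the \textbf{nerve} $\mathcal{N}(X)$ is the simplicial complex of spherical subsets of $X$. Thus $L^\chi_\emptyset\subseteq\mathcal{N}(S_1)$. The following result does not need the $K(\pi,1)$-conjecture.

\begin{theorem}\label{thm:loops}
Let $A_\Gamma$ be any Artin group. If $[\chi]\in\Sigma^2(A_\Gamma)$, then every loop in $L^\chi_\emptyset$ is null-homotopic in $\mathcal{N}(S_1)$.
\end{theorem}

In the right-angled case one uses the geodesic retraction of a punctured CAT(0) complex onto a vertex link \cite{BB}. We construct a substitute for it. Put $m_{st}=\infty$ for distinct non-adjacent vertices. Let $Q$ be the $S\times S$ matrix with $Q_{ss}=2$ and $Q_{st}=-2\cos(\pi/m_{st})$. Recall that $X$ is spherical if and only if the submatrix $Q_X$ is positive definite.

\begin{proposition}\label{prop:matrices}
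There is a map $b$ from $A_\Gamma$ to the real $S\times S$ matrices with non-negative entries such that:
\begin{itemize}
\item[i)] $b(1)=0$, and for $s\in S$ the matrices $b(gs)$ and $b(g)$ agree outside column $s$;
\item[ii)] $b(g)^{\mathsf T}Q\,b(g)\geq b(g)+b(g)^{\mathsf T}$ entrywise;
\item[iii)] if $b(g)=0$, then every character of $A_\Gamma$ vanishes on $g$.
\end{itemize}
\end{proposition}

The matrices come from the action of $A_\Gamma$ on modules over a zigzag algebra. This action is due to \cite{HK,ST} in the simply-laced case and to Heng and Licata \cite{HL} for arbitrary labels. The device of adjoining a frame vertex and studying weighted multiplicities in the translates of its projective, by means of $Q$, appears in \cite{OAI}. We use two frame vertices for each generator, and we need no result of that paper.

\subsection{An action by spherical twists}

For $3\leq m<\infty$ consider the Temperley--Lieb--Jones fusion category over $\C$ with loop value $-2\cos(\pi/m)$ (cf.\ \cite{Tur} Chapter XII). Its simple objects $Y_0=\one,Y_1,\dots,Y_{m-2}$ satisfy $Y_i\otimes Y_1\cong Y_{i-1}\oplus Y_{i+1}$, where $Y_{-1}=Y_{m-1}=0$. Let $\mathcal{F}$ be the Deligne product of these categories, one for each edge with label $\geq3$; if there is no such edge, it is the category of finite-dimensional vector spaces. We take $\mathcal{F}$ to be strict, and the letter $a$ runs over its simple objects.

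Write $\abs{V}$ for the Frobenius--Perron dimension, summed over all degrees if $V$ is graded. It is additive, multiplicative, invariant under duality and positive on non-zero objects. In particular
\begin{equation}\label{eq:FP}
\sum_a\abs{a}\dim\Hom_{\mathcal F}(a\otimes V,V')=\abs{V}\abs{V'} .
\end{equation}

Let $\widehat S=\{s,s',s''\mid s\in S\}$. For distinct $i,j\in\widehat S$ define $E_{ij}=E_{ji}\in\mathcal F$ as follows.
\begin{itemize}
\item If $3\leq m_{st}<\infty$, then $E_{st}$ is the object $Y_1$ of the corresponding factor, paired with itself by the cap.
\item If $m_{st}=\infty$, then $E_{st}=\one\oplus\one$, with the standard symplectic pairing.
\item $E_{ss'}=E_{ss''}=\one$, with the obvious pairing. All other $E_{ij}$ are zero.
\end{itemize}
Each pairing $\ev:E_{ij}\otimes E_{ji}\to\one$ has a copairing $\coev$ satisfying the two duality identities. For distinct $s,t\in S$ we have
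$$\abs{E_{st}}=-Q_{st},\qquad\ev\circ\coev=Q_{st}.$$

The \textbf{zigzag algebra} $\cZ$ is a graded algebra in $\mathcal F$ with orthogonal idempotents $e_i$, $i\in\widehat S$, of sum $1$. We set $e_i\cZ e_i=\one e_i\oplus\one x_i$ with $x_i$ in degree $2$, and $e_i\cZ e_j=E_{ij}$ in degree $1$. The only non-zero products of terms of positive degree are the maps $\ev:E_{ij}\otimes E_{ji}\to\one x_i$. Put $P_i=e_i\cZ$. Formulas written with elements will stand for the corresponding morphisms of $\mathcal F$.

By a \textbf{module} we mean a graded right $\cZ$-module $M=\bigoplus_iV_i\otimes P_i$, with each $V_i$ a bounded graded object of $\mathcal F$, together with a $\cZ$-linear endomorphism $\delta$ of degree $1$. Since
$$\Hom_{\cZ}(V\otimes P_i,V'\otimes P_j)=\Hom_{\mathcal F}(V,V'\otimes e_j\cZ e_i),$$
every $\cZ$-linear map is a sum of parts of \textbf{length} $0$, $1$ and $2$, according to the degree in $\cZ$. If $\delta^2$ has no part of length $0$, the length $0$ part of $\delta$ makes each $V_i$ a complex. We denote its cohomology by $\cH_i(M)$.

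The modules with $\delta^2=0$ form a differential graded category, and $\cH_i$ is a homotopy invariant on it. As $\mathcal F$ is semisimple, cancelling invertible components of $\delta$ shows that each such module is homotopy equivalent to a \textbf{minimal} one, in which $V_i=\cH_i(M)$ and $\delta$ has no part of length $0$. Let $\mathcal K$ be the triangulated subcategory of the homotopy category generated by the modules $a\otimes P_i$ with $\delta=0$.

For $s\in S$ let $\mu:Me_s\otimes P_s\to M$ be the multiplication map, and define $\gamma:M\to Me_s\otimes P_s$ by
$$\gamma(m)=me_s\otimes x_s+mx_s\otimes e_s+\sum_{j\neq s}m\cdot\coev_{js}.$$
Here $\coev_{js}$ takes values in $E_{js}\otimes E_{sj}\subseteq\cZ e_s\otimes e_s\cZ$. The map $\gamma$ has degree $2$, and it is $\cZ$-linear by the duality identities. Both maps are natural in $M$. For $u,v\in\C$ put
$$\Phi_s^{u,v}(M)=M\oplus(Me_s\otimes P_s)[1],\qquad\text{with endomorphism }\begin{pmatrix}\delta&u\mu\\ v\gamma&-\delta\otimes1\end{pmatrix},$$
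where $[1]$ lowers degrees by one. This operation commutes with $a\otimes-$ and leaves $V_i$ unchanged for $i\neq s$.

\begin{lemma}[cf.\ \cite{HL}]\label{lem:action}
The functors $\Phi_s^{1,0}$ and $\Phi_s^{0,1}$ are inverse autoequivalences of $\mathcal K$. The assignment $s\mapsto\Phi_s^{1,0}$ defines an action of $A_\Gamma$ on the isomorphism classes of objects.
\end{lemma}

\begin{proof}
Our conventions differ slightly from those of \cite{HL}, so we recall the reason. The graded endomorphism ring of $a\otimes P_s$ is $\C[x_s]/(x_s^2)$. The composition pairings into $\C x_s$ are perfect, because $\ev$ is non-degenerate and $\mathcal F$ is semisimple. So these objects are $2$-spherical. By \cite{ST} Section 2, the twist along a spherical object is an equivalence whose inverse is the dual twist. Moreover, two twists commute if the total $\Hom$ between the objects is zero, and they satisfy the braid relation of length $3$ if it is one-dimensional.

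For fixed $s$ the objects $a\otimes P_s$ are pairwise orthogonal, and $\mu$ and $\gamma$ are the sums of their evaluation and coevaluation maps. Hence $\Phi_s^{1,0}$ is the product of their twists and $\Phi_s^{0,1}$ is the product of their dual twists.

If $m_{st}=2$, the twists for $s$ commute with those for $t$. If $3\leq m=m_{st}<\infty$, the fusion rule arranges the objects $a\otimes P_s$ and $a\otimes P_t$ into mutually orthogonal chains of type $\mathbb{A}_{m-1}$, along which $s$ and $t$ alternate. In the braid group on $m$ strands, the product of the odd generators and the product of the even generators satisfy the Artin relation of length $m$, both sides being the half twist (cf.\ \cite{BS}).
\end{proof}

We now define
$$b(g)_{st}=\abs{\cH_s(gP_{t'})}\qquad(s,t\in S).$$
Exchanging $t'$ and $t''$ is a symmetry of the construction, so also $b(g)_{st}=\abs{\cH_s(gP_{t''})}$.

\begin{proof}[Proof of Proposition \ref{prop:matrices} i) and ii)]
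Clearly $b(1)=0$. If $s\neq t$, then $P_{t'}e_s=0$, so $s$ fixes $P_{t'}$. This gives i).

For ii), write $b=b(g)$ and take minimal models $M$ of $gP_{s'}$ and $M'$ of $gP_{t''}$. Among the frame vertices, $M$ involves only one copy of $P_{s'}$, and $M'$ only one copy of $P_{t''}$. There are no non-zero maps from $a\otimes P_{s'}$ to $P_{t''}$, even when $s=t$. By Lemma \ref{lem:action} the complex $\Hom^*_{\cZ}(a\otimes M,M')$ is therefore acyclic.

Let $n_l(a)$ be the total dimension of its part of length $l$. By minimality the differential strictly increases length, so its rank is at most $n_0(a)+n_2(a)$. By acyclicity the total dimension is twice the rank. Hence
$$n_1(a)\leq n_0(a)+n_2(a).$$
Multiply by $\abs{a}$ and sum over $a$. By \eqref{eq:FP} we obtain
$$b_{st}+b_{ts}-\sum_{\substack{i,j\in S\\ i\neq j}}Q_{ij}b_{is}b_{jt}\leq2\sum_{i\in S}b_{is}b_{it},$$
which is the $(s,t)$ entry of ii).
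\end{proof}

\subsection{A deformation of the twists}

To prove iii) we allow $\delta^2\neq0$. The construction is modelled on the curved Rouquier complexes of \cite{GH} and the reflection functors of \cite{CBH}. It is applied to words, so no braid relations are needed.

Let $W_\Gamma$ act on $\bigoplus_{s\in S}\R\alpha_s$ by $s\alpha_t=\alpha_t-Q_{st}\alpha_s$. The \textbf{roots} are the translates of the $\alpha_s$. For a word $\omega=s_l^{\epsilon_l}\cdots s_1^{\epsilon_1}$ with $\epsilon_i=\pm1$, and a root $\alpha$, put
$$n(\omega,\alpha)=\sum\epsilon_i,\quad\text{summed over those $i$ with }s_{i-1}\cdots s_1\alpha=\pm\alpha_{s_i}.$$
Call a module \textbf{unframed} if $V_i=0$ for $i\notin S$. For such a module put $\eu(M)=\sum_{t,k}(-1)^k\abs{V_t^k}\alpha_t$; this vector can equally be computed from the $\cH_t(M)$. In $\Phi_s^{u,v}(M)$ the object $V_s$ is replaced by
$$V_s^{\rm new}=V_s\oplus(Me_s)[1],\quad\text{where }Me_s=V_s\oplus N\oplus V_sx_s\text{ and }N=\bigoplus_{t\neq s}V_t\otimes E_{ts}.$$
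It follows that $\eu(\Phi_s^{u,v}M)=s\cdot\eu(M)$.

\begin{lemma}\label{lem:degree}
Let $r\in S$ and let the word $\omega$ represent $g\in A_\Gamma$. Then some $\cH_t(gP_r)$ is non-zero in degree $n(\omega,\alpha_r)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on $\bigoplus\R\alpha_s$. Say that an unframed module has curvature $\lambda$ if $\delta^2$ is right multiplication by $\sum_t\lambda(\alpha_t)x_t$. On unframed modules the definitions give
$$\mu\gamma(m)=m\sum_{t\in S}Q_{st}x_t,\qquad\gamma\mu(m\otimes p)=mx_s\otimes p+m\otimes x_sp .$$
The endomorphism of $\Phi_s^{u,v}(M)$ has diagonal square, with entries $\delta^2+uv\mu\gamma$ and $\delta^2\otimes1+uv\gamma\mu$. So if $M$ has curvature $\lambda$ and $uv=-\lambda(\alpha_s)$, then $\Phi_s^{u,v}(M)$ has curvature $\lambda\circ s$. We let the letters $s$ and $s^{-1}$ act on pairs $(M,\lambda)$ using
$$(u,v)=(1,-\lambda(\alpha_s))\qquad\text{and}\qquad(u,v)=(-\lambda(\alpha_s),1)$$
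respectively. For $\lambda=0$ this is the action of Lemma \ref{lem:action}.

We compute the effect of a letter on $\cH_s$. On $Me_s$ the map $\delta$ has components $f:V_s\to N$ and $f':N\to V_sx_s$. By the curvature equation these are chain maps up to sign, and $f'f$ is homotopic to $\lambda(\alpha_s)x_s$.
\begin{itemize}
\item If $u=1$, then $(N\oplus V_sx_s)[1]$ is a subcomplex of $V_s^{\rm new}$ with acyclic quotient. So $V_s^{\rm new}$ is quasi-isomorphic to $(N\xrightarrow{f'}V_sx_s)[1]$.
\item If $v=1$, then $V_s\oplus(V_sx_s)[1]$ is an acyclic subcomplex. So $V_s^{\rm new}$ is quasi-isomorphic to the quotient $(V_s\xrightarrow{f}N)[1]$.
\end{itemize}
Suppose that all $\cH_t(M)$ are concentrated in one degree $k$. Then the cohomology of $N$ lies in degree $k+1$, and that of $V_sx_s$ in degree $k+2$. We need two cases.
\begin{itemize}
\item[(a)] If $\lambda(\alpha_s)\neq0$, then $f$ is injective and $f'$ is surjective on cohomology. After applying $s^{\pm1}$, the cohomology is still concentrated in degree $k$.
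\item[(b)] If $\eu(M)=\pm\alpha_s$, then $\cH_t(M)=0$ for $t\neq s$, so $N$ is acyclic. After applying $s^{\pm1}$, the cohomology is concentrated in degree $k\pm1$.
\end{itemize}

There are countably many roots, and only $\pm\alpha_r$ are multiples of $\alpha_r$. Choose $\lambda$ vanishing on $\pm\alpha_r$ and on no other root. Then $P_r$, with $\delta=0$, has curvature $\lambda$. Apply the letters of $\omega$ to it from right to left. At each stage the vector $\eu$ is $w\alpha_r$ and the curvature is $\lambda\circ w^{-1}$, for some $w\in W_\Gamma$. This curvature vanishes on $\alpha_s$ exactly when $w\alpha_r=\pm\alpha_s$. So (a) or (b) applies at every step. The final module has its cohomology concentrated in degree $n(\omega,\alpha_r)$, and this cohomology is non-zero because $\eu\neq0$.

The same holds for $z\lambda$ for every real $z\neq0$. The final graded objects $V_t$ do not depend on $z$, and their differentials are polynomial in $z$. The dimension of the cohomology of $\bigoplus_{a,t}\Hom_{\mathcal F}(a,V_t)$ in a given degree is upper semicontinuous in $z$. It is therefore non-zero in degree $n(\omega,\alpha_r)$ at $z=0$, where the module is $gP_r$.
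\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matrices} iii)]
If $b(g)=0$, minimal models show that $gP_{t'}\cong P_{t'}$ for all $t\in S$. For an unframed $M\in\mathcal K$, the complex $Me_{t'}$ is $V_t$ shifted by one. Thus
$$\Hom^{k+1}_{\mathcal K}(a\otimes P_{t'},M)\cong\Hom_{\mathcal F}(a,\cH_t^k(M)).$$
As $g$ acts by an equivalence that fixes $a\otimes P_{t'}$, we get $\cH_t(gM)\cong\cH_t(M)$ as graded objects. Applying $\eu$, we see that the image of $g$ in $W_\Gamma$ fixes all roots.

Let $\omega$ be a word for $g$. Given a root $\alpha$, choose a word $\eta$ and $r\in S$ with $\eta\alpha_r=\alpha$. For every $k\geq0$,
$$n(\omega^k\eta,\alpha_r)=k\,n(\omega,\alpha)+n(\eta,\alpha_r).$$
The graded objects $\cH_t(g^k\eta P_r)$ are bounded and independent of $k$. So Lemma \ref{lem:degree} forces $n(\omega,\alpha)=0$.

Each letter of $\omega$ contributes to exactly one pair $\pm\alpha$. Generators contributing to the same pair are conjugate in $W_\Gamma$, hence joined by a path with odd labels, so a character $\chi$ takes the same value on them. Summing over the pairs gives $\chi(g)=0$.
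\end{proof}

\subsection{A map to the nerve}

Consider the following subsets of $\R^S$:
\begin{align*}
K&=\{x\mid x\geq0\text{ and }\{s\mid x_s=0\}\text{ is spherical}\},\\
U&=\{y\mid\{s\mid y_s\leq0\}\text{ is spherical and non-empty}\}.
\end{align*}
For $X$ spherical, let $p_X\in K$ have coordinates $0$ on $X$ and $1$ elsewhere. For $g\in A_\Gamma$ define the linear map
$$F_g(x)=x-Q\,b(g)\,x .$$
By Proposition \ref{prop:matrices} i), $F_1$ is the identity, and on the vectors vanishing on $X$ the map $F_g$ depends only on the coset $gA_X$.

\begin{lemma}\label{lem:push}
If $\chi(g)\neq0$, then $F_g(K)\subseteq U$.
\end{lemma}

\begin{proof}
Let $x\in K$ and put $z=b(g)x\geq0$, $y=x-Qz$ and $J=\{s\mid y_s\leq0\}$.

Let $I$ be an irreducible component of $J$. If $x$ vanishes on $I$, then $I$ is spherical. Otherwise $Q_Iz_I\geq(Qz)_I\geq x_I$ shows that the vector $Q_Iz_I$ is non-negative and non-zero. By the Perron--Frobenius theorem, the least eigenvalue $\kappa$ of $Q_I$ has a positive eigenvector $\xi$. Then $\kappa\,\xi\cdot z_I=\xi\cdot Q_Iz_I>0$, so $\kappa>0$ and $I$ is spherical. Hence $J$ is spherical.

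It remains to see that $J\neq\emptyset$. By Proposition \ref{prop:matrices} ii), $z\cdot Qz\geq2\,x\cdot z$, so $z\cdot y\leq-x\cdot z\leq0$. If $z\neq0$, some coordinate of $y$ is therefore $\leq0$. If $z=0$, then $y=x$, and $x$ has a zero coordinate because $b(g)\neq0$ by Proposition \ref{prop:matrices} iii).
\end{proof}

For $y\in U$, let $\varepsilon(y)>0$ be the minimum of $1$ and the numbers $\max_{s\in X}y_s$, where $X$ runs over the non-spherical subsets of $S$. The set $\{s\mid y_s<\varepsilon(y)\}$ is spherical and non-empty. So we get a continuous map
$$\pi:U\to\mathcal N(S)$$
by giving $\pi(y)$ barycentric coordinates proportional to $\max(\varepsilon(y)-y_s,0)$. For an edge $e=\{s,t\}$ of $\Gamma$, it maps the polygonal path $p_s,p_e,p_t$ homeomorphically onto the edge $e$ of $\mathcal N(S)$.

\begin{proof}[Proof of Theorem \ref{thm:loops}]
Killing the dead vertices is a retraction onto $A_{S_1}$ and does not change $L^\chi_\emptyset$. By (S5) we may assume that $S=S_1$.

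Let $\mathcal X$ be the Cayley $2$-complex of the standard presentation. Each cell has a spherical type $X$ with $\abs{X}\leq2$, and its vertices lie in one coset of $A_X$. We define $\psi:\mathcal X\to\R^S$ on the barycentric subdivision. A chain of cells of types $X_0\subset\dots\subset X_j$ is first sent affinely to the simplex $(p_{X_0},\dots,p_{X_j})\subseteq K$, and then by $F_g$, where $g$ is a vertex of the smallest cell. This does not depend on the choice of $g$, so the maps agree on common faces. By Lemma \ref{lem:push}, $\psi(\mathcal X^{\geq1})\subseteq U$.

Take an edge loop in $L^\chi_\emptyset$, with vertices $s_i$ and edges $e_i=\{s_i,s_{i+1}\}$ indexed cyclically. Let $r$ be as in (S3), and choose a power $g_i$ of $s_i$ with $\chi(g_i)\geq r$. Since $e_i\notin\B$, facts (S4) and (S3) give a path $c_i$ from $g_i$ to $g_{i+1}$ in the Cayley graph of $A_{e_i}$ that stays in $\mathcal X^{\geq r}$. The concatenation $c$ of these paths is null-homotopic in $\mathcal X^{\geq1}$. Hence $\psi c$ is null-homotopic in $U$.

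We now identify this loop. A point of $\psi c_i$ has the form $F_g(x)$, where $g\in A_{e_i}$, $\chi(g)\geq r$ and $x\in[p_\emptyset,p_s]$ with $s\in e_i$. Since $F_g$ fixes $p_{e_i}$, the segment from this point to $p_{e_i}$ is $F_g([x,p_{e_i}])\subseteq U$. So $\psi c$ is homotopic in $U$ to the polygon
$$\dots,\ p_{e_{i-1}},\ F_{g_i}(p_\emptyset),\ p_{e_i},\ \dots$$
The map $F_{g_i}$ fixes $p_{s_i}$, $p_{e_{i-1}}$ and $p_{e_i}$. It sends the triangles $(p_\emptyset,p_{s_i},p_{e_{i-1}})$ and $(p_\emptyset,p_{s_i},p_{e_i})$ into $U$. We may therefore replace each vertex $F_{g_i}(p_\emptyset)$ by $p_{s_i}$. The resulting polygon is null-homotopic in $U$, and $\pi$ maps it to the given loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
By part 1 with $m=4$, the complex $L^\chi_\Delta$ is non-empty for $\abs{\Delta}\leq4$ and connected for $\abs{\Delta}\leq2$.

Sort the simplices $X$ of $\mathcal N(S_1)$ according to $\beta(X)$. This builds $\mathcal N(S_1)$ from $L^\chi_\emptyset$ by attaching the contractible joins $\Delta\star L^\chi_\Delta$ along $\partial\Delta\star L^\chi_\Delta$. Here $\Delta$ runs, in order of increasing size, over the non-empty members of $\B$ contained in $S_1$. All of them have $\abs{\Delta}\geq2$.

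The complex $\partial\Delta\star L^\chi_\Delta=\mathbb S^{\abs{\Delta}-2}\star L^\chi_\Delta$ is simply connected. For $\abs{\Delta}=2$ this holds because $L^\chi_\Delta$ is connected, for $\abs{\Delta}=3$ because it is non-empty, and for $\abs{\Delta}\geq4$ it is automatic. So the inclusion $L^\chi_\emptyset\subseteq\mathcal N(S_1)$ induces an isomorphism of fundamental groups. By Theorem \ref{thm:loops} this isomorphism is the trivial map.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The invariants from the dimension onwards}

\begin{proof}[Proof of Theorem \ref{thm:infty}]
The complex $D$ vanishes above degree $\dim A_\Gamma$, so $\Sigma^n(A_\Gamma,R)=\Sigma^\infty(A_\Gamma,R)$ by Theorem \ref{thm:Sikorav}. Part 1 now follows from Theorem \ref{thm:main} and Corollary \ref{cor:suff}.

Suppose that the condition in part 2 holds. For $\Delta\neq\emptyset$, the strong homotopical $2$-link condition only asks that $L^\chi_\Delta$ be connected or non-empty, so it is satisfied. Then $[\chi]\in\Sigma^2(A_\Gamma)$ by Theorem \ref{thm:EM}, and $[\chi]\in\Sigma^\infty(A_\Gamma)$ by part 1 and (S1).

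Conversely, let $[\chi]\in\Sigma^n(A_\Gamma)$. By part 1 all the $L^\chi_\Delta$ are acyclic and $[\chi]\in\Sigma^\infty(A_\Gamma,\Z)$. If $n=1$, then $L^\chi_\emptyset$ is $0$-dimensional and hence a point. If $n\geq2$, then $[\chi]\in\Sigma^4(A_\Gamma)$ by (S1). So $L^\chi_\emptyset$ is simply connected by Theorem \ref{thm:main}, and therefore contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kernels}]
Part 1 follows from Theorem \ref{thm:infty} and (S2).

For part 2, consider the finitely many rational hyperplanes $\sum_{v\in X}\chi(v)=0$ with $X$ irreducible and spherical. Stratify $S(A_\Gamma)$ by the set of these hyperplanes containing a character. The family $\B$, and hence each $L^\chi_\Delta$, is constant on a stratum. By Theorem \ref{thm:infty} the complements in question are unions of strata. They are closed, because $\Sigma^\infty=\Sigma^{\dim A_\Gamma}$. The closure of a stratum is a rationally defined great subsphere.
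\end{proof}

The loss of a factor $2$ in Theorem \ref{thm:main} is caused by the blocks alone.

\begin{corollary}\label{cor:noblocks}
Let $A_\Gamma$ satisfy the $K(\pi,1)$-conjecture and let $\chi\neq0$ have no blocks, as happens when $\chi(v)\geq0$ for all $v\in S$. Then $[\chi]\in\Sigma^n(A_\Gamma,R)$ if and only if the strong $n$-link condition holds over $R$. For $n\geq2$, we have $[\chi]\in\Sigma^n(A_\Gamma)$ if and only if it holds over $\Z$ and $L^\chi_\emptyset$ is simply connected.
\end{corollary}

\begin{proof}
Sufficiency follows from Corollary \ref{cor:suff}, Theorem \ref{thm:EM} and (S1), as above. For necessity, all members of $\B$ lie in $S_0$, so the set $\Delta'$ of Proposition \ref{prop:step} cannot exist. This gives the link condition over a field, and the case of $\Z$ follows as before. Finally $L^\chi_\emptyset=\mathcal N(S_1)$, so Theorem \ref{thm:loops} gives simple connectivity.
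\end{proof}

Characters with $\B=\{\emptyset\}$ are dense and the invariants are open. So $\Sigma^n(A_\Gamma)$ is dense if $\mathcal N(S)$ is $(n-1)$-connected, and it is empty otherwise. For Artin groups this removes the simple connectivity hypothesis from the homotopical dichotomy of \cite{AEM}.

\subsection{Optimality of the bounds}

Let $\Gamma_0$ be the complete graph on $u_1,u_2,v_1,v_2$ with labels
$$m_{u_1u_2}=m_{v_1v_2}=2,\qquad m_{u_1v_1}=m_{u_1v_2}=m_{u_2v_1}=4,\qquad m_{u_2v_2}=6,$$
and let $\chi_0(u_i)=1$, $\chi_0(v_j)=-1$. Every triangle has labels $(2,4,4)$ or $(2,4,6)$. So $A_{\Gamma_0}$ has dimension $2$ and satisfies the $K(\pi,1)$-conjecture \cite{CD}. The four edges $\{u_i,v_j\}$ are blocks, and $L^{\chi_0}_\emptyset$ consists of two disjoint edges.

\begin{lemma}\label{lem:example}
$[\chi_0]\in\Sigma^1(A_{\Gamma_0})$.
\end{lemma}

\begin{proof}
Take $R=\Z$. By \eqref{eq:normal}, each $\tau_s$ has boundary $\tau_\emptyset$. Up to sign, the boundaries of the six generators of degree $2$ are
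$$\tau_{u_1}-\tau_{u_2},\qquad\tau_{v_1}-\tau_{v_2},\qquad T_{ij}(\tau_{u_i}-\tau_{v_j}),\quad\text{where }T_{ij}=T_{\{u_i,v_j\}}^\emptyset .$$
Hence $H_0(D)=0$ and $H_1(D)\cong\Lambda/\sum_{i,j}\Lambda T_{ij}$.

Put $g_{ij}=u_iv_j$. If the edge $\{u_i,v_j\}$ has label $2k$, then
$$-v_j^{-1}T_{ij}=1+g_{ij}+\dots+g_{ij}^{k-1}+(\text{terms with }\chi_0>0).$$
Since $g_{22}=g_{21}g_{11}^{-1}g_{12}$, we have
\begin{align*}
1+g_{22}&=(1+g_{21})-g_{21}g_{11}^{-1}(1+g_{11})+g_{21}g_{11}^{-1}(1+g_{12}),\\
1&=(1+g_{22}+g_{22}^2)-g_{22}(1+g_{22}).
\end{align*}
All the $g_{ij}$ lie in the kernel of $\chi_0$. So $\sum\Lambda T_{ij}$ contains an element of the form $1+(\text{terms with }\chi_0>0)$, which is a unit. Thus $H_1(D)=0$, and we conclude by Theorem \ref{thm:Sikorav} and (S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $F$ be the free group on two standard generators, with the character taking the values $1$ and $0$ on them. Put $A_\Gamma=F^p\times A_{\Gamma_0}^q$ and let $\chi$ be the sum of the characters of the factors. This is an even Artin group of dimension $p+2q$. Its Salvetti complex is the product of those of the factors, so it is aspherical.

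The $p$ characters of the free factors lie in $\Sigma^0$, and the other $q$ lie in $\Sigma^1$ by Lemma \ref{lem:example}. Applying (S6) $p+q-1$ times gives $[\chi]\in\Sigma^{p+2q-1}(A_\Gamma)$.

Let $\Delta$ be the set of the $p$ dead vertices. Then $\Delta\in\B$, and $L^\chi_\Delta$ is the join of $q$ copies of $L^{\chi_0}_\emptyset\simeq\mathbb S^0$. Hence $L^\chi_\Delta\simeq\mathbb S^{q-1}$.
\end{proof}

The case $(p,q)=(0,2)$ shows that $\Sigma^4$ cannot be replaced by $\Sigma^3$ in Theorem \ref{thm:main}. For $q\geq1$ these examples also show that the converse of Theorem \ref{thm:EM} can fail at $n=\dim A_\Gamma-1$, just below the range of Theorem \ref{thm:infty}.

\begin{remark}\label{rem:labels}
The living subgraph of $\chi_0$ is $L^{\chi_0}_\emptyset$, which is disconnected, so $A_{\Gamma_0}$ does not satisfy the $\Sigma^1$-conjecture of \cite{AK}. Now change the label $6$ to $4$. The family $\mathcal B^{\chi_0}$ and all the complexes $L^{\chi_0}_\Delta$ stay the same. But the ring homomorphism $\Lambda\to(\Z/2)((t))$ given by $g\mapsto t^{\chi_0(g)}$ now kills every $T_{ij}$, so $H_1(D)\neq0$ and $[\chi_0]\notin\Sigma^1$. Hence no condition on $\B$ and the complexes $L^\chi_\Delta$ alone can describe the invariants in all degrees.
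\end{remark}

\begin{thebibliography}{99}

\bibitem{vdL} H. van der Lek. \emph{The homotopy type of complex hyperplane complements}. PhD thesis, Nijmegen, 1983.

\bibitem{CD} R. Charney and M. W. Davis. The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups. \emph{J. Amer. Math. Soc.} 8, 1995.

\bibitem{OAI} OpenAI. Harmonic heights and the Artin $K(\pi,1)$ conjecture. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{MMV1} J. Meier, H. Meinert and L. VanWyk. Higher generation subgroup sets and the $\Sigma$-invariants of graph groups. \emph{Comment. Math. Helv.} 73, 1998.

\bibitem{BB} M. Bestvina and N. Brady. Morse theory and finiteness properties of groups. \emph{Invent. Math.} 129, 1997.

\bibitem{MMV2} J. Meier, H. Meinert and L. VanWyk. On the $\Sigma$-invariants of Artin groups. \emph{Topology Appl.} 110, 2001.

\bibitem{BCM} R. Blasco-Garc\'ia, J. I. Cogolludo-Agust\'in and C. Mart\'inez-P\'erez. On the Sigma invariants of even Artin groups of FC-type. arXiv:2011.07608.

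\bibitem{EM} M. Escart\'in-Ferrer and C. Mart\'inez-P\'erez. On the $\Sigma$-invariants of Artin groups satisfying the $K(\pi,1)$-conjecture. arXiv:2309.03091.

\bibitem{Esc} M. Escart\'in-Ferrer. On the $\Sigma^1$ and $\Sigma^2$-invariants of Artin groups. arXiv:2501.08692.

\bibitem{AEM} P. Ardaiz Gal\'e, M. Escart\'in-Ferrer and C. Mart\'inez-P\'erez. Actions with a strong fundamental domain and Sigma invariants of groups. arXiv:2606.26033.

\bibitem{Renz} B. Renz. \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}. PhD thesis, Frankfurt, 1988.

\bibitem{BR} R. Bieri and B. Renz. Valuations on free resolutions and higher geometric invariants of groups. \emph{Comment. Math. Helv.} 63, 1988.

\bibitem{Geh} R. Gehrke. The higher geometric invariants for groups with sufficient commutativity. \emph{Comm. Algebra} 26, 1998.

\bibitem{Bieri} R. Bieri. Deficiency and the geometric invariants of a group (with an appendix by P. Schweitzer). \emph{J. Pure Appl. Algebra} 208, 2007.

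\bibitem{Fisher} S. P. Fisher. Improved algebraic fibrings. arXiv:2112.00397.

\bibitem{DL} M. W. Davis and I. J. Leary. The $\ell^2$-cohomology of Artin groups. \emph{J. London Math. Soc.} 68, 2003.

\bibitem{Mac} I. G. Macdonald. The Poincar\'e series of a Coxeter group. \emph{Math. Ann.} 199, 1972.

\bibitem{BS} E. Brieskorn and K. Saito. Artin-Gruppen und Coxeter-Gruppen. \emph{Invent. Math.} 17, 1972.

\bibitem{Davis} M. W. Davis. \emph{The geometry and topology of Coxeter groups}. Princeton University Press, 2008.

\bibitem{HK} R. S. Huerfano and M. Khovanov. A category for the adjoint representation. \emph{J. Algebra} 246, 2001.

\bibitem{ST} P. Seidel and R. Thomas. Braid group actions on derived categories of coherent sheaves. \emph{Duke Math. J.} 108, 2001.

\bibitem{HL} E. Heng and A. M. Licata. Stability conditions and Artin--Tits groups. arXiv:2412.15919.

\bibitem{Tur} V. G. Turaev. \emph{Quantum invariants of knots and 3-manifolds}. De Gruyter, 1994.

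\bibitem{GH} E. Gorsky and M. Hogancamp. Hilbert schemes and $y$-ification of Khovanov--Rozansky homology. \emph{Geom. Topol.} 26, 2022.

\bibitem{CBH} W. Crawley-Boevey and M. P. Holland. Noncommutative deformations of Kleinian singularities. \emph{Duke Math. J.} 92, 1998.

\bibitem{AK} K. Almeida and D. H. Kochloukova. The $\Sigma^1$-invariant for Artin groups of circuit rank 1. \emph{Forum Math.} 27, 2015.

\end{thebibliography}

\end{document}
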